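\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\def\pp{\mathinner{\ldotp\ldotp}}
\newcommand{\step}[2]{\medskip\noindent(#1) \emph{#2}}

\begin{document}

\title{Fewer than $0.955n$ runs over any alphabet}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A string of length $n$ has fewer than $n$ runs (maximal repetitions), but a constant smaller than $1$ has been known only for binary strings. We prove the bound $0.955n$ for all alphabets. The proof is a reduction to two letters. It also gives the optimal constant for strings with no factor $ab^ed$, where $e\ge3$ and $a,b,d$ are distinct letters: such strings have fewer than $cn$ runs, $c$ being the maximal asymptotic density of runs in binary strings.
\end{abstract}

\section{Introduction}

The runs of a string describe all of its repetitions, and their number governs the cost of the algorithms that report them. Kolpakov and Kucherov~\cite{KK} showed that this number is $\mathcal O(n)$ for strings of length $n$. Rytter~\cite{Ry} obtained the explicit bound $5n$. Crochemore and Ilie~\cite{CI} found a short proof of linearity by grouping runs according to their centers, a method that led to $1.6n$~\cite{CI2} and then to $1.029n$~\cite{CIT}. Bannai et al.~\cite{BI} proved the bound $n$ by charging each run to one of its Lyndon roots.

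For arbitrary alphabets, only the additive term has been improved since, by Deza and Franek~\cite{DF}; see \cite{Cz} for a recent account. More is known for two letters. Fischer et al.~\cite{FHIL} proved the bound $\frac{22}{23}n$. Holub~\cite{Ho} showed that the maximal number of runs in a binary string of length $n$, divided by $n$, has a limit $c$, and that $c<\frac{183}{193}\approx0.9482$. In the other direction, $c\ge\frac{56733}{60064}$ by Kusano et al.~\cite{KM} and $c>0.944575$ by Simpson~\cite{Si}. Both upper bounds come from exhaustive searches through binary strings. It is not known whether additional letters can raise the density of runs.

We prove that a string of length $n$ over any alphabet has fewer than
\[
\frac{13+86c}{99}\,n<0.955\,n
\]
runs. The statement one would like to have is the bound $cn$. We obtain it for every string with no factor $ab^ed$, where $e\ge3$ and $a,b,d$ are distinct, but not in general. This class contains all strings without three equal consecutive letters. It also contains all binary strings, so $c$ is its optimal constant. In particular, Holub's asymptotic bound holds at every length. (That the limit is never reached was stated by Giraud~\cite{Gi}, but Holub~\cite{Ho} found a gap in the argument for a fixed alphabet.)

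The proof cuts the string into its maximal two-letter factors. Section~\ref{sec:wide} shows that the cutting destroys at most $\frac{11}{9}$ runs per factor, however long the factors are. It uses the Lyndon roots and opposite orders of \cite{BI}, and follows \cite{CI} in locating the remaining runs by their centers. A related count, in terms of one-letter factors, is due to Fujishige et al.~\cite{FN}. Section~\ref{sec:two} shows that each factor falls short of density $c$ by an additive amount, since otherwise copies of it could be glued into a binary string with too many runs. Gluing and repeating strings are familiar from \cite{Gi,KM}; here we need exact control of the runs that merge. Section~\ref{sec:main} compares the two amounts. No computation is used beyond the published estimates
\begin{equation}\label{eq:c}
\frac{17}{18}<c<\frac{183}{193}.
\end{equation}

\section{Definitions}

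We write $|w|$ for the length of a string $w$, $w[i\pp j]$ for its factor from position $i$ to position $j$, and $\widetilde w$ for its reversal. An occurrence has \emph{offset} $j$ if $j$ letters precede it. An integer $p\ge1$ is a \emph{period} of $w$ if letters at distance $p$ in $w$ are equal. A string is \emph{primitive} if it is not a power of a shorter one. A \emph{run} is an interval $[i\pp j]$ such that the smallest period $p$ of $w[i\pp j]$ satisfies $2p\le j-i+1$ and extends neither to the left nor to the right. Its \emph{first square} consists of its first $2p$ positions. We denote by $r(w)$ the number of runs of $w$ and by $r_2(w)$ the number of those containing exactly two distinct letters. Runs with three letters or more are \emph{wide}, and their number is $r_3(w)$.

A \emph{block} is a maximal interval carrying a single letter, and a \emph{piece} is a maximal interval carrying exactly two. Consecutive pieces share one block, called a \emph{pivot}. Thus the pivots are the blocks $b^e$ in factors $ab^ed$ with $a,b,d$ distinct. For example, $\mathsf{abaabbdbda}$ has the pieces $\mathsf{abaabb}$, $\mathsf{bbdbd}$ and $\mathsf{da}$. The two-letter runs of $w$ are exactly those of its pieces, and each lies in one piece.

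We use \emph{Fine and Wilf's lemma}: a string with periods $p,q$ and length at least $p+q$ has period $\gcd(p,q)$. Also, two strings that commute are powers of the same string. Over an ordered alphabet, a nonempty string is a \emph{Lyndon word} if each of its nonempty proper suffixes is lexicographically greater than the prefix of the same length. The following facts are standard; see \cite{Lo,BI}. A Lyndon word begins with its least letter. A primitive string has exactly one Lyndon conjugate. The least nonempty suffix of a string is a Lyndon word. Finally, if $\lambda$ is a Lyndon word, then:
\begin{itemize}
\item[(L1)] if a sequence begins with $\lambda$ and has the smaller letter at its first difference with $\lambda^\infty$, then $\lambda$ is its longest Lyndon prefix;
\item[(L2)] if the letter $S$ is greater than the first letter of $\lambda$, then $\lambda S$ is a Lyndon word.
\end{itemize}

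\section{The number of wide runs}\label{sec:wide}

In this section we bound $r_3(w)$ in terms of the number of pieces. The idea is to treat pieces as letters, order them at random, and charge every wide run to the piece where its Lyndon root begins. Some runs escape, because the piece at their left end sticks out of them. We shall see that these add at most $\frac29$ per piece on average.

Append to $w$ an infinite sequence of distinct new letters; the runs do not change. The \emph{label} of a position is the unordered pair formed by its letter and the first different letter to its right. A \emph{phrase} is a maximal interval with constant label. The phrases whose labels involve no new letter are the pieces of the original string, each without its last block. A phrase is \emph{thin} if it is a single block, and \emph{thick} otherwise. The first letter of a phrase belongs to the label of the preceding phrase, while its last letter does not belong to the label of the next one. Hence
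\begin{equation}\label{eq:thin}
\text{the two neighbors of a thin phrase have different labels.}
\end{equation}

The \emph{type} of a phrase consists of its label, its text, and the label of the next phrase. Given an order on labels, a type is \emph{rising} if its label is smaller than the next label, and \emph{falling} otherwise. Fix once and for all an order on texts in which shorter texts come first. We compare types by the following keys, in turn:
\begin{itemize}
\item the label;
\item falling before rising;
\item the text, in the fixed order for falling types and in its reverse for rising ones;
\item the next label.
\end{itemize}
Reversing the order on labels reverses the order on types.

We order the labels by independent uniform random weights, and use this order together with its reverse. For either order and a phrase starting at $m$, let $\Lambda(m)$ be the number of positions covered by the longest Lyndon prefix of the sequence of types read from $m$. It is almost surely finite, as a smaller label eventually appears.

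\subsection*{Charging the runs}

Consider a wide run $[i\pp j]$ of period $p$. Let $w^*$ be the two-sided infinite string of period $p$ that agrees with $w$ on the run. Let $\ell$ be the position where the last block of $w[i\pp j]$ starts. The labels of $w$ and $w^*$ agree on $[i\pp\ell-1]$, and $\ell>i+p$, because that block has length at most $p-2$.

Read the types of $w$ and of $w^*$ from a phrase start in $[i+1\pp i+p]$. Let $R$, in $w$, and $P$, in $w^*$, be the first types that differ. They do not depend on the chosen start. Of our two opposite orders, \emph{use for this run the one in which $R<P$}.

The types in one period of $w^*$ form a primitive sequence of length $k\ge2$. Let $s\in[i+1\pp i+p]$ be the position where its Lyndon conjugate $\lambda=P_1\cdots P_k$ starts. Let $C$ be the label of $P_1$ and $h$ the length of its text. Then $C$ is the least label of $w^*$, the type $P_1$ is rising, and $P_k$ is falling. No phrase of $w^*$ with label $C$ is longer than $h$. Moreover:
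\begin{equation}\label{eq:visible}
\parbox{0.8\textwidth}{a phrase of $w^*$ with label $C$ that starts in $[s\pp s+p-1]$ is a phrase of $w$, with the same type.}
\end{equation}
Indeed, the part of $[s\pp s+p-1]$ after this phrase is nonempty and lies, in $w^*$, between two phrases with label $C$. By \eqref{eq:thin} it is not a single block, so it starts before $\ell$.

There are three cases.

\step{i}{$s+p\le j$.} We claim that $\Lambda(s)=p$. Here $s+p\le\ell$, so the types of $w$ read from $s$ begin with $P_1\cdots P_{k-1}R'$, where $R'$ has the label of $P_k$ and its text begins with that of $P_k$. If $R'=P_k$, the claim follows from (L1).

Otherwise $R'=R<P_k$. As $P_k$ is falling, $R$ must be falling, with the same text as $P_k$ and a next label smaller than $C$. No type $Q$ of $w^*$ satisfies $R\le Q<P_k$, since its next label would also be smaller than $C$. Therefore $P_1\cdots P_{k-1}R$ is still a Lyndon word. It covers $p$ positions and is followed by a type smaller than $P_1$, which proves the claim. We \emph{charge} the run to the phrase at $s$.

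\medskip
In the other two cases, $s=i+p$ and $j=i+2p-1$; the run is a square with center $s$. The labels agree on $[i\pp s]$, so (L1) gives:
\begin{equation}\label{eq:virtual}
\parbox{0.8\textwidth}{$\lambda$ is the longest Lyndon prefix of the sequence made of $P_1$ followed by the types of $w$ read from $i+h$.}
\end{equation}

\step{ii}{$s+p>j$ and a phrase of $w$ starts at $i$.} Then $\Lambda(i)=p$ by \eqref{eq:virtual}, and we charge the run to this phrase.

\step{iii}{$s+p>j$ and no phrase of $w$ starts at $i$.} We say that the run \emph{escapes} at the phrase starting at $s$. That phrase has type $P_1$ by \eqref{eq:visible}.

\medskip
No phrase is charged twice. Indeed, a charged phrase is rising, which determines the order used, and then $\Lambda$ determines the period and the run. Note also that if the phrase at $m$ is charged, then
\begin{equation}\label{eq:same}
w[m+\Lambda(m)]=w[m].
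\end{equation}

\subsection*{The runs that escape}

Two phrases of $w$ belong to the same \emph{family} if they have the same label and length, and no longer phrase with that label lies between them. Families do not depend on the order. Fix a family and a run escaping at one of its members, with the notation above. We make five observations.

\step{a}{The family determines $i$ and $P_1$. For given weights, no other run escapes in it.}
The phrase $L$ of $w$ containing $i$ has label $C$, ends at $i+h-1$, and is longer than $h$. The phrases with label $C$ between $L$ and $s$ are phrases of $w^*$, so they are not longer than $h$. Thus $L$ is the last phrase before the family that has label $C$ and is longer than $h$. This determines $i$ and $P_1$. For given weights, the order used is the one in which $P_1$ rises, and \eqref{eq:virtual} determines $p$.

\step{b}{Let $A$ and $D$ be the labels of position $\ell$ in $w^*$ and in $w$. Then $A,C,D$ are distinct, $C<A$ and $D<A$.}
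Put $a=w[j]$ and $b=w[s]$. Then $A=\{a,b\}$ is the label of $P_k$, so $C<A$. The letter $a$ belongs to $D$ but not to $C$, so $D\ne C$. Suppose $D=A$. Since $w[j+1]\ne b$, we have $w[j+1]=a$. Then $R$ is a longer phrase with the same label as the falling type $P=P_k$, contrary to $R<P$.

So $D\ne A$, and $R,P$ are the types of the phrases containing $\ell-1$. Let $Z$ be their label. If $Z\notin\{A,D\}$, they have the same text and their next labels are $D$ and $A$. If $Z=A$, then $R$ is shorter and has next label $D$, so $R<P$ means that $R$ falls. If $Z=D$, then $P$ is shorter and has next label $A$, so $R<P$ means that $P$ rises. In each case $R<P$ gives $D<A$.

\step{c}{If $D<C$, some member of the family with type $P_1$ is not charged.}
In this case $D$ is not a label of $w^*$, so a phrase of $w$ starts at $\ell$. Consider the sequence of types of $w$ on $[s\pp\ell-1]$. By \eqref{eq:visible}, its least letter is $P_1$. Its least nonempty suffix is therefore a Lyndon word starting at a member of the family with type $P_1$, say at position $m$. The next type is smaller than $P_1$, so $\Lambda(m)=\ell-m$. But $w[\ell]=a\ne b=w[m]$, and \eqref{eq:same} applies.

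\step{d}{If the phrase at $s$ is charged, the family has at least two members.}
Let $[i'\pp j']$ be the run charged there. It uses the same order, because $P_1$ rises, and its period $q=\Lambda(s)$ differs from $p$. A phrase of $w$ starts at $s+q$. All types from $s$ up to this phrase, exclusive, are at least $P_1$, so none with label $C$ is longer than $h$. It suffices to show that the type $S$ at $s+q$ is $P_1$.

Suppose $q<p$. By \eqref{eq:same} we have $w[s+q]=b$, so $s+q<\ell$. By (L2), $S\le P_1$. Hence $S$ has label $C$ and, by \eqref{eq:visible}, it is a type of $w^*$. So $S=P_1$.

Suppose $q>p$. Then $i'\ge i$, for otherwise the periodic extension of $[i'\pp j']$ would carry the label $C$ on the $h+1$ positions $[i-1\pp i+h-1]$. Let $g$ be the shortest factor starting at $s$ that has three distinct letters, and let $d$ be its last letter. As $|g|\le p$, the factor $g$ occurs also at $i$. Put $m=s-q+|g|-1$. If $i'\le m$, then $w[m]=w[m+q]=d$ and $i\le m<i+|g|-1$, although $d$ occurs in $g$ only at the end. Thus $i'>m$, and $j'\ge m+2q=s+q+|g|-1$. So $g$ occurs at $s+q$, which gives $S=P_1$.

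\step{e}{If two different runs can escape in the family, for different weights, then it has at least three members.}
By (a), both start at $i$. Let their periods be $p'<p$. The member at $i+p'$ is a phrase of the periodic extension $w^*$ of the longer run. By \eqref{eq:visible}, its translate at $i+p'+p$ is a phrase of $w$. No longer phrase with label $C$ separates it from the member at $i+p$.

\subsection*{The count}

The \emph{load} of a family is the number of runs charged to its members or escaping at them. The loads add up to $r_3(w)$, and families whose labels involve a new letter have load zero. We show that a family with $f_1$ thin and $f_2$ thick members has expected load at most $\frac89f_1+\frac{11}9f_2$.

Call a position \emph{extremal} if its label is the least or the greatest of the first three distinct labels read from it. This has probability $\frac23$. If $P_1$ is thin, then $w^*$ has at least three labels, by \eqref{eq:thin}. Consequently a charged thin phrase starts at an extremal position. Let $N$ count the thick members together with the thin members that start at extremal positions. Its expectation is $\frac23f_1+f_2$.

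By (a), the load is at most $N+1$. It reaches $N+1$ only if a run escapes and, when $P_1$ is thick, only if in addition $C<D$, by (c). Let $\pi$ be the probability that the load is $N+1$. The desired bound holds whenever $\pi\le\frac29(f_1+f_2)$. We may assume that some run can escape in the family.

If $f_1+f_2\ge3$, note that load $N+1$ forces the position $i$, fixed by (a), to be extremal. This is clear if $w^*$ has at least three labels. If it has two, then $P_1$ is thick, the third label read from $i$ is $D$, and $C<D$. So $\pi\le\frac23$, as required.

If $f_1+f_2=2$, only one run can escape, by (e), so $A$ and $D$ are fixed. If $P_1$ is thick, we need $C<D<A$ in one of the two orders, which has probability $\frac13$. If $P_1$ is thin, choose a label $F\notin\{A,C\}$ of $w^*$. We need $C<A$, $C<F$ and $D<A$ in one of the two orders. This has probability $\frac13$ if $F=D$, and $2\cdot\frac5{24}$ otherwise. In all cases $\pi\le\frac5{12}<\frac49$.

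If $f_1+f_2=1$, the load is at most $1$, by (d), which settles the case of a thick member. For a thin member, load $1$ requires that its start or $i$ be extremal. The two triples of labels have the forms $(C,F,X)$ and $(C,F,X')$. With probability at least $\frac16$, the label $C$ separates $F$ from both $X$ and $X'$, and the load is zero. So the expected load is at most $\frac56<\frac89$.

Summing over the families gives the following.

\begin{theorem}\label{th:wide}
If $w$ has $T_2$ pieces with two blocks and $T_3$ pieces with three blocks or more, then $r_3(w)\le\frac89T_2+\frac{11}9T_3$.
\end{theorem}

\section{The deficit of a binary string}\label{sec:two}

We now measure how far a binary string must stay below density $c$. The idea is to glue it to its mirror image, repeat the result periodically, and create additional runs by disturbing the period from time to time.

For $c\le\alpha\le1$, put $\varphi_\alpha(1)=\alpha$ and $\varphi_\alpha(e)=\alpha e-1$ for $e\ge2$. The \emph{deficit} of a binary string $u$ with blocks of lengths $e_1,\dots,e_t$ is
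\begin{equation}\label{eq:G}
\begin{split}
G_\alpha(u)&=\sum_{i=1}^{t-1}\frac{\varphi_\alpha(e_i)+\varphi_\alpha(e_{i+1})}2-r_2(u)\\
&=\alpha|u|-r(u)-\frac{\varphi_\alpha(e_1)+\varphi_\alpha(e_t)}2 .
\end{split}
\end{equation}
We omit the subscript when $\alpha=c$. By \eqref{eq:c}, $\varphi(e)\ge\frac89$ for all $e$.

\subsection*{Periodic strings}

For a fixed binary string $x$ containing both letters, we claim that
\begin{equation}\label{eq:periodic}
r(x^N)\le(c|x|-1)N+\mathcal O(1).
\end{equation}
It is enough to treat primitive $x$. Let $p=|x|$ and $a=x[1]$, put $y=x^Na$, and count the runs of $y^M$. The runs of $y$ have periods at most $p$, so at most $2p$ of them touch an end of $y$. The others give at least $M(r(y)-2p)$ runs of $y^M$.

For $2\le j<N$, the string $x^ja$ is both a prefix and a suffix of $y$. It is primitive: otherwise Fine and Wilf's lemma, applied to $p$ and a proper divisor of $jp+1$, would give it period $1$. So each junction of two copies of $y$ is the center of a square that lies in a run of period $jp+1$. Different junctions give different runs, since $y$ cannot have both periods $p$ and $jp+1$. Thus
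\[
r(y^M)\ge M(r(y)-2p)+(M-1)(N-2).
\]
Letting $M\to\infty$ yields $c(Np+1)\ge r(y)-2p+N-2$. As $r(x^N)\le r(y)$, this proves \eqref{eq:periodic}.

\subsection*{Mirror squares}

Gluing may merge two runs into one. The squares responsible for this are counted next. Let $v$ be a binary string with at least three blocks. List by increasing length its proper prefixes $z_0,\dots,z_k$ that are palindromes and end at the end of a block of $v$. Thus $z_0$ is the first block, and the others have at least three blocks.

A \emph{mirror square of level $i$} is a prefix $xx$ of $v$, with $x$ primitive, such that
\[
x=z_jy,\qquad z_i=z_jyz_j
\]
for some $j<i$ and some nonempty $y$. The string $y$ is then a palindrome. Let $\mu_i$ be the number of mirror squares of level $i$; note that $\mu_0=0$. We prove that
\begin{equation}\label{eq:mu}
\mu_1+\dots+\mu_k\le k .
\end{equation}
Call a mirror square \emph{rigid} if $y$ occurs in $x$ only as a suffix.

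\step{i}{If $j=0$ or $j<i-1$, the square is rigid.}
For $j=0$, the first letter of $y$ does not occur in $z_0$. Let $j<i-1$ and $d=|z_{j+1}|-|z_j|$. Then $z_{j+1}$ has period $d$, while $z_i$, and hence $x$, has period $|x|-d>0$. Being primitive, $x$ cannot also have period $d$, by Fine and Wilf's lemma. Take the least $m>d$ with $x[m]\ne x[m-d]$. We have $m>|z_{j+1}|$, so both $m-d$ and $m$ lie in the suffix $y$. An earlier occurrence of $y$ would produce a smaller $m$.

\step{ii}{Of two mirror squares of the same level, the shorter is not rigid.}
Let their roots be $z_jy$ and $z_{j'}y'$ with $j<j'$; the second is the shorter. Both $z_iy$ and $z_iy'$ are prefixes of $v$, so $y'$ is a prefix of $y$. It therefore occurs at offset $|z_j|<|z_{j'}|$.

\step{iii}{If level $i$ has a rigid square, all squares of level $i+1$ are rigid.}
Let $x=zy$, with $z=z_j$, be the root of the rigid square. First, $y$ occurs in $x^\infty$ only at offsets congruent to $|z|$ modulo $|x|$. Indeed, rigidity excludes other occurrences inside $zy$ and, by reversal, inside $yz$. Any remaining occurrence has the form $y=fzg$, with $f$ a suffix and $g$ a prefix of $y$. Then $f$ and $g$ are borders of a palindrome, hence palindromes, and $fzg=gzf$. So $fz$ and $gz$ commute, and their product $yz$ is not primitive, a contradiction.

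By (i), we need only consider a square of level $i+1$ with root $X=z_iY$. Both $z_iy=xx$ and $z_iYz_i$ are prefixes of $v$. If $|Y|<|y|$, then $y=Yg$ with $g$ a prefix of $z_i$, and the palindrome $Y$ is also a suffix of $y$. This puts $y$ at offset $|x|-|Y|$ of $x^\infty$, which is excluded. So $y$ is a prefix, and a suffix, of $Y$.

Suppose that $Y$ occurs in $X$ at an offset less than $|z_i|$. Then $y$ occurs in $xx$ at that offset, which must be $|z|$. Hence $Y$ is a prefix of $yzY$, and so of $(yz)^\infty$. As it ends with $y$, it equals $(yz)^my$ for some $m\ge0$. But then $X=x^{m+2}$ is not primitive.

\medskip
By (i) and (ii), a level has at most two squares, and if it has two, exactly one is rigid. We show by induction that $\mu_1+\dots+\mu_i\le i$, with equality only if $i=0$ or level $i$ has a rigid square. If equality holds at $i$, all squares of level $i+1$ are rigid, by (i) or (iii), so there is at most one. If it does not, equality at $i+1$ requires two squares, and one of them is rigid. This proves \eqref{eq:mu}.

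\subsection*{Gluing}

Keep $v$ as above and put $z=z_k$. Let $\nu=1$ if the first block of $v$ has length $2$ and the third does not, and $\nu=0$ otherwise. Define
\[
\gamma(v)=G(z)-\mu_k+\nu .
\]
Let $v'$ be a binary string ending with $\widetilde v$, this suffix starting at the start of a block. Form $J$ by overlapping the suffix $z$ of $v'$ with the prefix $z$ of $v$. We claim that
\begin{equation}\label{eq:glue}
G(J)\le G(v')+G(v)-\gamma(v).
\end{equation}
By the first expression in \eqref{eq:G}, this amounts to $r_2(J)\ge r_2(v')+r_2(v)-r_2(z)-\mu_k+\nu$.

Exactly $r_2(v')$ two-letter runs of $J$ have their first square in $v'$. There are $r_2(v)-r_2(z)$ two-letter runs of $v$ whose first square is not inside the prefix $z$, and they extend to distinct runs of $J$. Suppose that such an extension, of period $q$, has its first square in $v'$. Number the positions so that $v$ starts at $1$. Then $2q>|z|$, and the extension covers $[|z|-2q+1\pp 2q]$. Put $x=v[1\pp q]$. We have $q\ne|z|$, because $v[|z|+1]\ne v[1]$.

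If $q>|z|$, write $x=zy$. The $|y|$ letters before position $1$ spell $y$ by periodicity and $\widetilde y$ by symmetry. Then $zyz$ is a palindromic proper prefix of $v$ that ends a block, contrary to the choice of $z$. So $q<|z|$, and $z=xz'$ with $z'$ a border of $z$ shorter than $x$. This border is a palindrome. As a prefix of $v$ it ends a block, since $v[|z'|+1]=v[|z|+1]$. Hence $xx$ is a mirror square of level $k$, and at most $\mu_k$ runs have been counted twice.

Finally, let $\nu=1$. The blocks of $J$ around $z$ are $b^e\,a^f\,bb\,a^f\,b^e$ with $e\ne2$. They contain the run $b^ma^fbba^fb^m$ of period $f+2$, where $m=\min(e,2)$. At most $f+4<2(f+2)$ of its letters lie in $v$, and likewise in $v'$, so it has not been counted. This proves \eqref{eq:glue}.

Suppose now that $v$ is a palindrome, and write $v=xz$. Repeated gluing produces the strings $x^Nz$, which are prefixes of $x^\infty$. We have $G(x^Nz)\le N(G(v)-\gamma(v))+\mathcal O(1)$ by \eqref{eq:glue}, and $G(x^Nz)\ge N-\mathcal O(1)$ by \eqref{eq:periodic}. Therefore
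\begin{equation}\label{eq:pal}
G(v)\ge1+\gamma(v)\qquad\text{if $v$ is a palindrome.}
\end{equation}

We return to a general $v$. Let $\varepsilon(v)=\frac79$ if its first block has length $2$, and $\varepsilon(v)=0$ otherwise. Call the strings $bba^fbb$ \emph{special}; they have $G=\varphi(2)+\varphi(f)\ge\frac{16}9$. We show that
\begin{equation}\label{eq:gain}
\gamma(v)\ge\varepsilon(v)\qquad\text{unless $v$ is special.}
\end{equation}
Let $k=0$, so that $\gamma(v)=\nu$. If the first and third blocks both had length $2$, then $v$ would be special or would have a special proper prefix $z_1$. So \eqref{eq:gain} holds in this case.

Let $k\ge1$. Then $G(z_1)\ge1+\varepsilon(v)$, either because $z_1$ is special or by \eqref{eq:pal} and the case just treated. Applying \eqref{eq:pal} to $z_{i+1}$ gives $G(z_{i+1})\ge1+G(z_i)-\mu_i$ for $1\le i<k$. With \eqref{eq:mu} we obtain
\[
\gamma(v)\ge G(z_1)+(k-1)-(\mu_1+\dots+\mu_k)\ge\varepsilon(v).
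\]

It follows that every binary palindrome $v$ with at least three blocks has $G(v)\ge1+\varepsilon(v)$. Take any non-special binary $u$ with at least three blocks, and glue $\widetilde u$ to $u$. The result is a palindrome whose first block is that of $\widetilde u$. So \eqref{eq:glue} and \eqref{eq:gain} give
\[
2G(u)\ge1+\varepsilon(u)+\varepsilon(\widetilde u).
\]
This holds for special $u$ as well. Lastly, lengthening an end block from $1$ to $2$ does not increase $G$, since $\varphi(2)\le\varphi(1)$ and no run is lost. We have obtained the following.

\begin{theorem}\label{th:two}
Let $u$ be a binary string with at least three blocks, and let $\eta\in\{0,1,2\}$ be the number of its end blocks of length at least $3$. Then $G(u)\ge\frac{23-7\eta}{18}$.
\end{theorem}

\section{The number of all runs}\label{sec:main}

It remains to let the deficits of the pieces pay for the wide runs. Let $w$ have length $n\ge1$, with first and last blocks of lengths $e$ and $e'$. For a piece $u$, put $\omega(u)=\frac89$ if it has two blocks, and $\omega(u)=\frac{11}9$ otherwise. Every pair of adjacent blocks lies in exactly one piece. So \eqref{eq:G} and Theorem~\ref{th:wide} give
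\begin{equation}\label{eq:sum}
\alpha n-r(w)\ge\frac{\varphi_\alpha(e)+\varphi_\alpha(e')}2+\sum_{\text{pieces }u}\bigl(G_\alpha(u)-\omega(u)\bigr).
\end{equation}

Take first $\alpha=c$. A piece with two blocks has $G(u)\ge\frac89$. For any other piece, Theorem~\ref{th:two} gives $G(u)-\omega(u)\ge\frac{1-7\eta}{18}\ge-\frac{13}{36}\eta$. A pivot is an end block of two pieces. Each end of $w$ contributes at least $\frac49>\frac{13}{36}$ to the first term of \eqref{eq:sum}. This proves our first bound.

\begin{theorem}\label{th:exact}
A string of length $n\ge1$ with $\kappa$ pivots of length at least $3$ has fewer than $cn+\frac{13}{18}\kappa$ runs. In particular, if it has no factor $ab^ed$ with $e\ge3$ and $a,b,d$ distinct, then it has fewer than $cn<0.9482\,n$ runs. The constant $c$ is optimal for these strings.
\end{theorem}

To remove $\kappa$, we take $\alpha=\frac{13+86c}{99}$. Then
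\[
G_\alpha=\frac{86\,G+13\,G_1}{99}\ge G,
\]
and we shall see that $G_\alpha(u)\ge\omega(u)$ for every piece $u$. The point is that a long end block does harm only when some run needs it. That run copies the block into the interior of the piece, which makes $G_1$ large.

Let $u$ have blocks of lengths $e_1,\dots,e_t$. If $t\le3$ then $r_2(u)=0$, and if $t=4$ then $r_2(u)\le1$. In both cases $G(u)\ge\frac89(t-1)-r_2(u)\ge\omega(u)$. Assume $t\ge5$, write $x^+=\max(x,0)$, and put
\[
E=\frac{(e_1-2)^++(e_t-2)^+}2,\qquad I=\sum_{1<i<t}(e_i-2)^+ .
\]
Shorten each end block of length greater than $2$ to length $2$, and let $\sigma$ be the number of two-letter runs lost. Theorem~\ref{th:two}, applied to the shortened string, and \eqref{eq:G} give
\begin{equation}\label{eq:trim}
G(u)\ge\tfrac{23}{18}+cE-\sigma,\qquad G_1(u)=t-1-r_2(u)+E+I .
\end{equation}
Two more facts are needed.

\step{i}{$I\ge\min(\sigma,2)$.}
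A lost run contains at least three letters of an end block. Shifting these letters inward by its period gives an inner block of length at least $3$. Different runs at the same end have different periods, and give different inner blocks.

So the claim can fail only if $I=1$ and two different runs are lost, one at each end. Then $u=b^{e_1}Xb^3Yb^{e_t}$, where $X$ and $Y$ begin and end with the other letter. The run at the right end has period $|Y|+3$ and contains exactly three letters of the last block. It therefore ends with $Yb^3Yb^3$, so $Y$ is a suffix of $X$. Symmetrically, $X$ is a prefix of $Y$. Then $X=Y$ and the two runs coincide, a contradiction.

\step{ii}{If $\sigma\ge1$, then $r_2(u)\le t-4$.}
We use Lemma~1 of Fischer et al.~\cite{FHIL}, which reads as follows. Let $K=[i\pp j]$ be an interval of a binary string $u$, not necessarily a run, whose smallest period $p$ extends to neither side. Let $B(K)$ be the set of positions greater than $i$ at which a Lyndon word of length $p$ contained in $K$ starts. Here the order is the one in which $u[j+1]$ is the smaller letter, and both orders are allowed if $j=|u|$. Then the sets $B(K)$ are pairwise disjoint.

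For $p\ge2$, the elements of $B(K)$ are starts of inner blocks, of which there are $t-2$. A two-letter run has $|B(K)|\ge1$, and $|B(K)|\ge2$ if it is a suffix of $u$. Reserve one position for each two-letter run. We must find two spare positions.

Some two-letter run meets an end block, say the last. Shorten this block to the last position covered by a two-letter run. This changes neither $t$ nor $r_2$, and now some two-letter run is a suffix. Any suffix interval $K$ with $p\ge2$ and $B(K)\ne\emptyset$ provides a spare position, whether or not it is a run.

Let $a^fb^e$ be the last two blocks, and let $K_0$ be their maximal extension with period $f+e$. The start of block $t-1$ belongs to $B(K_0)$. If $K_0$ is not a run, it and the suffix run give two spare positions. If it is a run, the last four blocks are $a^{f'}b^ea^fb^e$ with $f'\ge f$, and they are preceded by $b$, as $t\ge5$. If $f'=f$, then $B(K_0)$ contains the starts of blocks $t-3$, $t-2$ and $t-1$. If $f'>f$, the four blocks form a Lyndon word. Its maximal periodic extension is a second suffix interval, whose set $B$ contains the start of block $t-3$. In both cases there are two spare positions.

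\medskip
We can now finish, with $\eta$ as in Theorem~\ref{th:two}, so that $E\ge\frac\eta2$. If $\sigma=0$, then $G(u)\ge\frac{23}{18}$ by \eqref{eq:trim}. If $\sigma=1$ and $\eta=2$, then $G(u)\ge\frac{23}{18}+\frac{17}{18}-1=\frac{11}9$. Two cases remain, and in each we combine Theorem~\ref{th:two}, \eqref{eq:trim}, (i) and (ii):
\[
\begin{array}{llll}
\eta=1,\ \sigma\ge1: & G(u)\ge\frac89, & G_1(u)\ge3+\frac12+1, & G_\alpha(u)\ge\frac1{99}\bigl(\frac{688}9+\frac{117}2\bigr)>\frac{11}9;\\[6pt]
\eta=2,\ \sigma\ge2: & G(u)\ge\frac12, & G_1(u)\ge3+1+2, & G_\alpha(u)\ge\frac1{99}(43+78)=\frac{11}9.
\end{array}
\]
So the right side of \eqref{eq:sum} is positive. By \eqref{eq:c}, $\alpha<\frac{18247}{19107}<0.955$, and the main result follows.

\begin{theorem}\label{th:main}
Over any alphabet, a string of length $n\ge1$ has fewer than $\frac{13+86c}{99}\,n<0.955\,n$ runs.
\end{theorem}

\end{document}
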